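\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Complexity of Finding the Mode of a Kernel Density Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long does it take to approximately maximize a kernel density estimate (KDE) $\frac1n\sum_{i=1}^nK(x,p_i)$ in high dimension? The known approximation schemes run in quasi-polynomial time, and it has been open whether this is necessary for any of the positive definite kernels used in practice.

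We show that it is, and we determine the optimal exponent. For every infinitely divisible kernel whose barycenters can be computed, a randomized form of mean-shift finds a $(1-\eps)$-approximate mode with $\exp(O(\log^2 n/\eps))$ passes over the data. For the Laplacian kernel $e^{-\norm{x-y}_1}$ this is essentially optimal in both $n$ and $\eps$: the Satisfiability Hypothesis rules out time $\exp((\log^2n/\eps)^{1-\eta})$ for every $\eta>0$. The Gaussian kernel also requires quasi-polynomial time when the data and the mode lie on a sphere.

For the kernels $e^{-\norm{x-y}_\alpha^\alpha}$ with $0<\alpha\le2$ we obtain a dichotomy. At constant accuracy the time is $\exp(\log^{2-o(1)}n)$ if $\alpha\le1$, while the same algorithm needs only $n^{O(\log\log n)}$ time if $\alpha>1$. Finally, for the Epanechnikov kernel, which is not infinitely divisible, approximation within some constant factor is NP-hard.
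\end{abstract}

\section{Introduction}

A kernel $K$ on a domain $X$ turns a multiset $P=\{p_1,\dots,p_n\}\subset X$ into the \emph{kernel density estimate} (KDE) $f_P(x)=\frac1n\sum_iK(x,p_i)$. On $X=\R^d$, standard choices are the Gaussian kernel $e^{-\norm{x-y}^2}$, the Laplacian kernel $e^{-\norm{x-y}_1}$ and the Epanechnikov kernel $\max(0,1-\norm{x-y}^2)$ \cite{Sil86,BIW19}. For directions and normalized feature vectors one takes the Gaussian kernel on a sphere, where it is called the von Mises--Fisher kernel \cite{HWC87,ZC21}. For binary data one takes it on the vertices of a cube \cite{AA76}.

This paper is about the cost of finding the \emph{mode}, the point where $f_P$ is largest. Lee, Li, Musco, Phillips and Tai \cite{LLMPT} gave a quasi-polynomial approximation scheme for the Gaussian kernel in arbitrary dimension. Luo, Musco and Widdershoven \cite{LMW23} extended it to other radial kernels, and asked for either polynomial time algorithms or hardness results for kernels used in practice. We prove such hardness results, together with an algorithm that matches them for the Laplacian kernel.

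\subparagraph{Problem Definition.}
Let $x^*$ maximize $f_P$ over $X$; we assume that the maximum is attained, as it is in all our examples. For $\eps>0$, an \emph{$\eps$-mode} is a point $x'\in X$ with
\[
f_P(x')\ge e^{-\eps}f_P(x^*).
\]
An $\eps$-mode is a $(1-\eps)$-approximation, and large values of $\eps$ describe coarser approximations. As in \cite{LLMPT}, the algorithm is given a number $\rho\le f_P(x^*)$. We write $a=\max\{1,\ln\frac1\rho\}$. All our kernels have $K(x,x)=1$, so $\rho=1/n$ is always valid. When $X$ is a sphere or a cube $\{\pm\sigma\}^d$, its size plays the role of the bandwidth and is part of the input. Our algorithms are stated for the real RAM with unit-cost kernel functions. Our hard instances have rational coordinates of $O(\log d)$ bits.

We say that $K$ has \emph{Gaussian type} if
\[
K(x,y)=e^{-\norm{\Phi(x)-\Phi(y)}^2}
\]
for some map $\Phi$ from $X$ to a Hilbert space. By a theorem of Schoenberg \cite{Sch38}, these are exactly the positive kernels with $K(x,x)=1$ that are infinitely divisible, meaning that $K^t$ is positive definite for all $t>0$. They include the Gaussian kernel on any subset of $\R^d$. They also include \cite{Sch38}
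\[
K_\alpha(x,y)=e^{-\norm{x-y}_\alpha^\alpha}\qquad(0<\alpha\le2)
\]
on $\R^d$, where we treat $\alpha$ as a rational constant. Thus $K_1$ is the Laplacian kernel and $K_2$ the Gaussian.

A \emph{barycenter} of $z_1,\dots,z_t\in X$ is a point $x\in X$ that maximizes $\prod_iK(x,z_i)$. It is the mean for $K_2$, the coordinatewise median for $K_1$, the rescaled mean on a sphere and the coordinatewise majority on a cube. For $K_\alpha$ with $\alpha<1$, each coordinate can be chosen among the $t$ given values, by concavity.

Our quasi-polynomial lower bounds assume the randomized form of the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt \cite{SH90}: for no $\eta>0$ can 3-CNF formulas with $N$ clauses be decided with bounded error in time $2^{O(N^{1-\eta})}$. Unlike the Exponential Time Hypothesis, SH is consistent with the recent subexponential algorithms for 3-SAT; see \cite{MIT26}.

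\subparagraph{Known Results.}
For the Gaussian kernel on $\R^d$, the algorithm of \cite{LLMPT} combines random projection with a solver for polynomial inequalities. Apart from polynomial terms it takes time $\exp(\tilde O(\eps^{-2}\log^3\frac1{\eps\rho}))$. The bound $\exp(\tilde O(\eps^{-2}\log^3n))$ is obtained in \cite{LMW23} for several other functions of the Euclidean distance. As observed there, enumerating the candidate centers of Shenmaier \cite{She19} gives time $d\cdot\exp(O(\log^2n))$ for the Gaussian kernel and constant $\eps$. These results do not cover the Laplacian kernel or non-convex domains. On the negative side, \cite{LMW23} proves NP-hardness for the discontinuous box kernel at accuracy $\eps=1/n$.

\subparagraph{Related Work.}
In practice modes are found by the mean-shift heuristic, which is an EM algorithm \cite{CP07}. Our Observation~\ref{obs:em} is the identity behind EM, applied at the global optimum. Guessing a small sample whose barycenter is a good center is a standard device in clustering \cite{IKI94} and in consensus string problems \cite{LMW02}, and Marx \cite{Mar08} obtained unusually small exponents for the latter. We bound the cost of guessing by the regret of the follow-the-leader rule from online learning \cite{CL06}.

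Our lower bounds compress a formula of size $N$ into about $2^{\sqrt N}$ points. This scaling is familiar from free games \cite{AIM14} and hypercontractive norms \cite{BBHKSZ12}. The construction uses small-bias spaces \cite{NN93,AGHP92} and the recursion for the matching polynomial of Heilmann and Lieb \cite{HL72}.

\subparagraph{Our Approach and Result.}
The mode defines a distribution $q$ on the data, with $q(i)$ proportional to $K(x^*,p_i)$. The barycenter of enough samples from $q$ is an $\eps$-mode. We do not know $q$, and guessing each sample blindly would cost a factor $n$. Instead we draw each sample from the distribution defined by the barycenter of the previous ones. As this barycenter improves, the guesses become cheaper (Section~\ref{sec:alg}).

\begin{theorem}[All kernels of Gaussian type]\label{thm:upper}
Let $K$ have Gaussian type, let $0<\eps\le a$ and $0<\delta<\frac12$. We can find an $\eps$-mode with probability $1-\delta$ in time
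\[
T\cdot\exp\big(O(a^2/\eps)\big)\cdot\log\tfrac1\delta ,
\]
where $T$ is the cost of $n$ kernel evaluations and one barycenter of $O(a^2/\eps^2)$ points. For the Laplacian kernel, and for the Gaussian kernel on a sphere or cube, $T$ can be replaced by $nd$.
\end{theorem}

Our main lower bound shows that the exponent $a^2/\eps$ is the right one. The idea is to place the data on the vertices of a tiny cube in $D$ dimensions, so that changing one coordinate changes a kernel value by a factor of about $1\pm2\lambda$. Then $e^{O(\lambda D)}$ pseudorandom points suffice to make the KDE almost constant on all $2^D$ vertices. Correlations between pairs of coordinates add a Max-Cut objective of size $\lambda^2D$ to $\ln f_P$ (Section~\ref{sec:gadget}). With $\lambda\approx D^{-1/2}$ we get a constant gap from $2^{O(\sqrt D)}$ points. It remains to keep the mode near the vertices. For the Laplacian kernel this is done by its cusp. On the sphere it is done by a weaker, fourth-order effect (Section~\ref{sec:lower}).

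\begin{theorem}[Quasi-polynomial regime]\label{thm:lower}
Assume SH. Fix $C,\eta>0$ and a real number $\beta<1$, and let $\eps=C(\ln n)^\beta$. No randomized algorithm finds an $\eps$-mode with probability $2/3$
\begin{enumerate}
\item in time $\exp\big((\ln^2n/\eps)^{1-\eta}\big)\poly(n,d)$, for $K_\alpha$ on $\R^d$ with $0<\alpha\le1$, for the triangular product kernel $\prod_u\max(0,1-|x_u-y_u|)$ on $\R^d$, or for the Gaussian kernel on a cube;
\item in time $\exp\big((\ln^4n/\eps)^{(1-\eta)/3}\big)\poly(n,d)$, for the Gaussian kernel on a sphere.
\end{enumerate}
This holds already in dimension $d=(\log n)^{O(1)}$. Without any assumption, each of these problems is NP-hard for $\eps=n^{-c}$, for every constant $c>0$.
\end{theorem}

The case $\beta=0$ rules out every constant approximation factor in polynomial time. More precisely, for the Laplacian kernel Theorem~\ref{thm:upper} gives the factor $n^{c}$ in time $d\,n^{O(1/c)}$ for each $c\in(0,1]$, while by Theorem~\ref{thm:lower} no factor $\exp(\ln^\beta n)$ with $\beta<1$ is achievable in polynomial time. To our knowledge these are the first quasi-polynomial lower bounds for mode finding with a positive definite kernel.

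The condition $\alpha\le1$ is sharp. Once the cusp disappears, the same algorithm is much faster.

\begin{theorem}[Almost polynomial regime]\label{thm:smooth}
Fix $1<\alpha\le2$, and let $0<\eps\le a$ and $0<\delta<\frac12$. For $K_\alpha$ on $\R^d$ we can find an $\eps$-mode with probability $1-\delta$ in time $(2a/\eps)^{O(a)}\log\frac1\delta$ times a polynomial in the input length. For $\alpha=2$ the polynomial can be replaced by $nd$. For constant $\eps$ and $\rho=1/n$, the first factor is $n^{O(\log\log n)}$.
\end{theorem}

Finally, Theorem~\ref{thm:upper} does need an assumption on the kernel, even among continuous functions of the Euclidean distance (Section~\ref{sec:epa}).

\begin{theorem}[NP-hard regime]\label{thm:epa}
There is a constant $\eps_0>0$ such that finding an $\eps_0$-mode for the Epanechnikov kernel on $\R^d$ is NP-hard.
\end{theorem}

Two questions are left open. We do not decide whether the Gaussian kernel on all of $\R^d$ has a polynomial time approximation scheme. On the sphere, at constant accuracy, we only place the exponent of $\log n$ between $4/3$ and $2$.

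\section{KDE mode finding via sampled barycenters}\label{sec:alg}

In this section $K$ has Gaussian type, so $0<K\le1$. Each $x\in X$ defines a distribution on the indices $1,\dots,n$ by
\[
q_x(i)=\frac{K(x,p_i)}{n f_P(x)} .
\]
Let $q=q_{x^*}$. Define the \emph{loss} $L(x)=\E_{i\sim q}[-\ln K(x,p_i)]$ and the \emph{excess loss} $\Ex(x)=L(x)-L(x^*)$. The algorithm knows neither of them. We write $\KL$ for the Kullback--Leibler divergence.

The excess loss controls both how good $x$ is as a mode and how well $q_x$ imitates $q$.

\begin{observation}\label{obs:em}
For every $x\in X$,
\[
\Ex(x)=\KL(q\,\|\,q_x)+\ln\frac{f_P(x^*)}{f_P(x)},
\]
and both terms are nonnegative. Moreover $L(x^*)\le a$ and $\KL(q\,\|\,\mathrm{uniform})\le a$.
\end{observation}

\begin{proof}
Averaging $\ln(q(i)/q_x(i))$ over $i\sim q$ gives the identity. The second term is nonnegative because $x^*$ is a global maximum. Averaging $\ln(nq(i))$ gives $\KL(q\,\|\,\mathrm{uniform})+L(x^*)=\ln(1/f_P(x^*))\le a$, and again both summands are nonnegative.
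\end{proof}

\begin{algorithm}[H]
\caption{Mean-shift with a Growing Sample}\label{alg:main}
{\bf input}: a multiset $P\subset X$ of size $n$, a number of steps $m$
\begin{algorithmic}[1]
\STATE draw $i_1$ uniformly from $\{1,\dots,n\}$
\FOR{$t=1,\dots,m$}
\STATE let $x_t$ be a barycenter of $p_{i_1},\dots,p_{i_t}$, chosen by a deterministic rule
\STATE draw $i_{t+1}$ from $q_{x_t}$
\ENDFOR
\STATE \textbf{return} the point $x_t$ with the largest value of $f_P$
\end{algorithmic}
\end{algorithm}

We compare Algorithm~\ref{alg:main} with an \emph{ideal run}, in which $i_1,i_2,\dots$ are independent samples from $q$ and the $x_t$ are computed by the same rule. Define the \emph{regret}
\[
R_m=\sum_{t=1}^m\E_{\mathrm{ideal}}\,\Ex(x_t).
\]

\begin{lemma}\label{lem:regret}
Suppose $R_m\le R\le\eps m/2$. Then Algorithm~\ref{alg:main} returns an $\eps$-mode with probability at least $\frac14e^{-2(a+R)}$. This holds for any deterministic rule that computes $x_t$ from $i_1,\dots,i_t$.
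\end{lemma}

\begin{proof}
Consider the event that $\Ex(x_t)\le\eps$ for some $t\le m$. It is determined by $(i_1,\dots,i_m)$, and by Observation~\ref{obs:em} it implies that the output is an $\eps$-mode. Let $\pi$ and $\pi'$ be its probabilities in the ideal and the actual run. In the ideal run the nonnegative variable $\min_t\Ex(x_t)$ has mean at most $R/m\le\eps/2$, so $\pi\ge\frac12$.

By the chain rule and Observation~\ref{obs:em}, the divergence of the ideal law of $(i_1,\dots,i_m)$ from the actual law is
\[
\KL(q\,\|\,\mathrm{uniform})+\sum_{t=1}^{m-1}\E_{\mathrm{ideal}}\,\KL(q\,\|\,q_{x_t})\le a+R .
\]
The data processing inequality now gives
\[
a+R\ \ge\ \pi\ln\frac{\pi}{\pi'}+(1-\pi)\ln\frac{1-\pi}{1-\pi'}\ \ge\ \frac12\ln\frac1{\pi'}-\ln2 .\qedhere
\]
\end{proof}

So the best of $\lceil4e^{2(a+R)}\ln\frac1\delta\rceil$ independent runs is an $\eps$-mode with probability $1-\delta$. What remains is to bound the regret.

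\subsection{Algorithm for Kernels of Gaussian Type}

\begin{lemma}\label{lem:sqrt}
For every kernel of Gaussian type, $R_m\le12a\sqrt m$.
\end{lemma}

\begin{proof}
Let $\mu=\E_{i\sim q}\Phi(p_i)$ and $V=\E_{i\sim q}\norm{\Phi(p_i)-\mu}^2$. Then $L(x)=\norm{\Phi(x)-\mu}^2+V$. With $b=\norm{\Phi(x^*)-\mu}$ we have $b^2+V\le a$, and hence $2b\sqrt V\le a$.

Let $\mu_t$ be the mean of $\Phi(p_{i_1}),\dots,\Phi(p_{i_t})$ in the ideal run, and let $\xi=\norm{\mu_t-\mu}$. Then $\E\xi^2=V/t$. A barycenter minimizes $\norm{\Phi(x)-\mu_t}$ over $X$, so
\[
\norm{\Phi(x_t)-\mu}\le\norm{\Phi(x_t)-\mu_t}+\xi\le\norm{\Phi(x^*)-\mu_t}+\xi\le b+2\xi .
\]
Therefore $\E\,\Ex(x_t)\le4b\sqrt{V/t}+4V/t\le6a/\sqrt t$. Sum over $t\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $m=\lceil(24a/\eps)^2\rceil$ and $R=12a\sqrt m$. Then $R\le\eps m/2$ and $a+R=O(a^2/\eps)$. By Lemmas~\ref{lem:regret} and~\ref{lem:sqrt}, $\exp(O(a^2/\eps))\log\frac1\delta$ runs suffice. Each costs $O(mT)$, and powers of $m$ are absorbed by the exponential. In the three named cases $T=O((n+m)d)$.
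\end{proof}

The map $\Phi$ appears only in the analysis; the algorithm never computes it.

\subsection{Algorithm for $1<\alpha\le2$}

For the Gaussian kernel on $\R^d$ the mode minimizes $L$, so it equals $\mu$. Then $\E\,\Ex(x_t)=V/t$, and the regret is logarithmic. The same rate holds for all $1<\alpha\le2$. The proof is in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:log}
For $K_\alpha$ on $\R^d$ with $1<\alpha\le2$, we have $R_m\le\frac{51a}{\alpha-1}(1+\ln m)$. Also $\E_{\mathrm{ideal}}L(x_t)\le9a$ for every $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For $\alpha=2$ the barycenter is the mean. For $\alpha<2$ we approximate it to within $\ell_\alpha$-distance $1/m$, by bisection in each coordinate. By Minkowski's inequality this raises $(\E L(x_t))^{1/\alpha}$ by at most $1/m$. Since $\E L(x_t)\le9a$, it raises $R_m$ by $O(a)$.

In both cases $R_m\le R:=ca(1+\ln m)$ for a constant $c$ depending on $\alpha$. Take $m=\lceil(4ca/\eps)^2\rceil$. Since $1+\ln m\le2\sqrt m$, we have $R\le\eps m/2$. Also $e^{2(a+R)}=(2a/\eps)^{O(a)}$. Apply Lemma~\ref{lem:regret}.
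\end{proof}

\section{Encoding Max-Cut with few points}\label{sec:gadget}

We now turn to lower bounds. This section builds the point set used for every kernel in Theorem~\ref{thm:lower}.

\subsection{Results We Leverage}

Write $\mc(G)$ for the size of a maximum cut of $G$. The first tool is Dinur's quasi-linear PCP theorem \cite{Din07}, followed by the standard linear-size gadget and degree reductions of Papadimitriou and Yannakakis \cite{PY91}.

\begin{lemma}[\cite{Din07,PY91}]\label{lem:pcp}
There are an integer $\Delta\ge8$, a constant $\gamma\in(0,1)$ and a polynomial time algorithm that maps a 3-CNF formula with $N$ clauses to an integer $k_0$ and a simple graph $G$ with $D\le N(\log N)^{O(1)}$ vertices and maximum degree at most $\Delta$. If the formula is satisfiable then $\mc(G)\ge k_0$. Otherwise $\mc(G)\le k_0-\gamma D$.
\end{lemma}

For a function $g$ on $\{\pm1\}^\ell$, let $\norm{\hat g}_1$ be the sum of the absolute values of its coefficients as a multilinear polynomial. This norm is submultiplicative, and the indicator of a subcube has norm $1$.

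\begin{lemma}[Small-bias spaces \cite{NN93,AGHP92}]\label{lem:bias}
For $0<\nu<1$ one can construct, deterministically in time $\poly(\ell/\nu)$, a multiset $S\subset\{\pm1\}^\ell$ on which every nonconstant multilinear monomial has average at most $\nu$ in absolute value. Hence the averages of any $g$ over $S$ and over $\{\pm1\}^\ell$ differ by at most $\nu\norm{\hat g}_1$.
\end{lemma}

\subsection{The Point Set}

From now on $G=(\{1,\dots,D\},E)$ is the graph of Lemma~\ref{lem:pcp}. For $t\in\R^D$ let
\[
Q(t)=-\sum_{uv\in E}t_ut_v .
\]
For a sign vector $s$, $Q(s)$ is twice the size of the corresponding cut minus $|E|$. So, with $Q_0=2k_0-|E|$,
\begin{equation}\label{eq:gap}
\max_{s\in\{\pm1\}^D}Q(s)\ge Q_0\ \text{ if the formula is satisfiable,}\qquad
\max_{s\in\{\pm1\}^D}Q(s)\le Q_0-2\gamma D\ \text{ if not.}
\end{equation}

\begin{lemma}\label{lem:gadget}
Let $0<\lambda\le1$, and let $\tau=4^{-b}\le\Delta^{-2}$ for an integer $b$. In deterministic time $(D/\tau\lambda)^{O(1)}e^{O(\lambda D)}$ we can construct a multiset $Y\subset\{\pm1\}^D$ such that every $t\in[-1,1]^D$ with $\norm t^2\le\lambda^2D$ satisfies
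\[
\left|\,\ln\Big(\frac1{|Y|}\sum_{y\in Y}\prod_{u=1}^D(1+t_uy_u)\Big)-\tau Q(t)\right|\le4\Delta^2\tau^2\lambda^2D .
\]
\end{lemma}

The proof uses the following estimate, which we prove in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:matching}
Give the edges of $G$ real weights with $|w_e|\le\tau\le\frac1{8\Delta}$. Let $W=\sum_M\prod_{e\in M}w_e$, where $M$ ranges over all matchings of $G$, including the empty one. Then $W>0$ and $|\ln W-\sum_ew_e|\le6\Delta\tau\sum_e|w_e|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
We first define a random vector $y$, and then derandomize it.

At each vertex $u$, give the incident edges distinct labels in $\{\pm1\}^b$. This is possible because $2^b\ge\Delta$. The \emph{seed} consists of a string $r_u\in\{\pm1\}^b$ and a sign $z_u$ for each vertex, and a sign $z_e$ for each edge. Its length is $\ell=O(bD)$. We say that $u$ \emph{picks} $e$ if $r_u$ is the label of $e$ at $u$. Put
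\[
y_u=\begin{cases}
z_e&\text{if $u$ picks $e$ and is its smaller endpoint,}\\
-z_e&\text{if $u$ picks $e$ and is its larger endpoint,}\\
z_u&\text{if $u$ picks no edge.}
\end{cases}
\]

Let the seed be uniform and let $U$ be a set of vertices. Given the picks, $\prod_{u\in U}y_u$ has mean zero unless $U$ is perfectly matched by edges that are picked from both ends. In that case the product equals $(-1)^{|U|/2}$. A given matching $M$ is picked from both ends with probability $\tau^{|M|}$, and these events are disjoint for different perfect matchings of $U$. Expanding the product therefore gives
\[
W:=\E\prod_u(1+t_uy_u)=\sum_M\prod_{uv\in M}(-\tau t_ut_v).
\]
We apply Lemma~\ref{lem:matching} with $w_{uv}=-\tau t_ut_v$. Since $\sum_{uv\in E}|t_ut_v|\le\frac\Delta2\norm t^2$, we get
\begin{equation}\label{eq:W}
|\ln W-\tau Q(t)|\le3\Delta^2\tau^2\lambda^2D .
\end{equation}
As $\Delta\tau\le\frac18$, this also shows $W\ge e^{-\lambda^2D}\ge e^{-\lambda D}$.

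Now view $g=\prod_u(1+t_uy_u)$ as a function of the seed. We can write
\[
y_u=z_u+\sum_{e\ni u}\mathbf 1[u\text{ picks }e]\,(\pm z_e-z_u),
\]
so $\norm{\hat y_u}_1\le1+2\Delta\le3\Delta$. By Cauchy--Schwarz $\norm t_1\le\lambda D$, and thus
\[
\norm{\hat g}_1\le\prod_u(1+3\Delta|t_u|)\le e^{3\Delta\lambda D}.
\]
Take $S$ from Lemma~\ref{lem:bias} with $\nu=\frac12\tau^2\lambda^2e^{-4\Delta\lambda D}$, and let $Y$ consist of the vectors $y$ produced by the seeds in $S$. This multiset does not depend on $t$. The average of $g$ over $S$ differs from $W$ by at most $\frac12\tau^2\lambda^2e^{-\lambda D}\le\frac12\tau^2\lambda^2W$. So its logarithm differs from $\ln W$ by at most $\tau^2\lambda^2$. Together with \eqref{eq:W} this proves the lemma.
\end{proof}

\section{Final Lower Bounds}\label{sec:lower}

We say that a multiset $P$ \emph{has gap $\Gamma$} if it comes with an explicit number $v$ such that $\ln\max f_P\ge v$ when the formula is satisfiable, and $\ln\max f_P\le v-\Gamma$ when it is not. Evaluating $f_P$ at a $(\Gamma/2)$-mode then decides the formula.

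In both constructions below, $P=\sigma Y$ for a scale $\sigma>0$ which determines $\lambda$. Given a target $A\in[1,D]$, we choose a dyadic $\sigma$ of $O(\log D)$ bits for which
\begin{equation}\label{eq:lambda}
\frac A{2D}\le\lambda\le\frac AD .
\end{equation}

\subsection{Lower Bound for the Laplacian Kernel}

\begin{lemma}\label{lem:laplace}
For each kernel in part 1 of Theorem~\ref{thm:lower} and each $A\in[1,D]$, we can construct in time $D^{O(1)}e^{O(A)}$ a multiset in dimension $D$ with gap $\Omega(A^2/D)$.
\end{lemma}

\begin{proof}
Each of these kernels has the form $\prod_uk(|x_u-y_u|)$ with $k(0)=1$. Put
\[
\lambda=\frac{1-k(2\sigma)}{1+k(2\sigma)} .
\]
Let $\tau$ be the largest power of $\frac14$ that is at most $\gamma/(8\Delta^2)$. Take $Y$ from Lemma~\ref{lem:gadget}, and let $P=\sigma Y$.

We claim that $f_P$ is maximized on $\{\pm\sigma\}^D$. For the Gaussian kernel on the cube this set is the whole domain. In the other cases $k(r)$ is $e^{-r^\alpha}$ with $\alpha\le1$, or $\max(0,1-r)$. These functions are convex and nonincreasing on $[0,\infty)$. As a function of a single coordinate $x_u$, the KDE has the form
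\[
c_1k(|x_u-\sigma|)+c_2k(|x_u+\sigma|)\qquad\text{with }c_1,c_2\ge0 .
\]
This function is convex on $[-\sigma,\sigma]$ and does not increase as $x_u$ moves away from that interval. So the coordinates can be moved to $\pm\sigma$ one at a time without decreasing $f_P$, which proves the claim.

For signs $s_u,y_u$ we have $k(\sigma|s_u-y_u|)=(1+\lambda s_uy_u)/(1+\lambda)$. Lemma~\ref{lem:gadget} with $t=\lambda s$ gives
\[
\big|\ln f_P(\sigma s)+D\ln(1+\lambda)-\tau\lambda^2Q(s)\big|\le4\Delta^2\tau^2\lambda^2D\le\tfrac12\gamma\tau\lambda^2D .
\]
By \eqref{eq:gap}, $P$ has gap $\Gamma=\gamma\tau\lambda^2D$ with $v=\tau\lambda^2Q_0-D\ln(1+\lambda)-\Gamma/2$. Since $\tau$ is a constant, \eqref{eq:lambda} gives the stated gap and running time.
\end{proof}

\subsection{Lower Bound for the Gaussian Kernel on the Sphere}

On the sphere the mode need not be a vertex of the cube. However, the KDE of the full cube is largest at points whose coordinates all have the same magnitude. The next inequality, proved in Appendix~\ref{app:proofs}, measures this preference. We will make the Max-Cut term weak enough not to override it.

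\begin{lemma}\label{lem:cosh}
Let $0<\lambda\le1$ and $\mu=\tanh\lambda$. For every $\theta\ge0$,
\[
\ln\cosh\theta\le\ln\cosh\lambda+\frac\mu{2\lambda}(\theta^2-\lambda^2)-\frac{\lambda^2}{200}(\tanh\theta-\mu)^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:sphere}
For the Gaussian kernel on a sphere and each $A\in[1,D]$, we can construct in time $D^{O(1)}e^{O(A)}$ a multiset in dimension $D$ with gap $\Omega(A^4/D^3)$.
\end{lemma}

\begin{proof}
Put $\lambda=2\sigma^2$ and $\mu=\tanh\lambda$, so that $\lambda/2\le\mu\le\lambda$. Let $\tau$ be the largest power of $\frac14$ that is at most $\gamma\mu^2/(58\Delta^2)$. Take $Y$ from Lemma~\ref{lem:gadget}. The multiset $P=\sigma Y$ lies on the sphere $X=\{x:\norm x^2=\sigma^2D\}$. Since $\tau=\Theta(\lambda^2)$, the running time follows from \eqref{eq:lambda}.

For $x\in X$ put $\theta=2\sigma x$ and $t_u=\tanh\theta_u$. Then $\norm t^2\le\norm\theta^2=\lambda^2D$, and
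\[
e^{-\norm{x-\sigma y}^2}=e^{-\lambda D}e^{\ip\theta y}=e^{-\lambda D}\prod_u\cosh\theta_u\cdot\prod_u(1+t_uy_u).
\]
Lemma~\ref{lem:gadget} and $\lambda\le1$ give
\begin{equation}\label{eq:sphere}
\Big|\ln f_P(x)+\lambda D-\sum_u\ln\cosh\theta_u-\tau Q(t)\Big|\le4\Delta^2\tau^2D .
\end{equation}
Write $v_0=D\ln\cosh\lambda-\lambda D$. If $x=\sigma s$ for a sign vector $s$, then $\theta=\lambda s$ and $t=\mu s$. Hence
\begin{equation}\label{eq:complete}
\ln f_P(\sigma s)\ge v_0+\tau\mu^2Q(s)-4\Delta^2\tau^2D .
\end{equation}

Now let $x\in X$ be arbitrary. Choose a sign vector $s$ with $s_ux_u\ge0$ for all $u$, and let $r=\norm{t-\mu s}$. Apply Lemma~\ref{lem:cosh} to each $|\theta_u|$ and sum. The middle terms cancel because $\norm\theta^2=\lambda^2D$, which leaves
\[
\sum_u\ln\cosh\theta_u\le D\ln\cosh\lambda-\frac{\lambda^2r^2}{200}.
\]
The adjacency matrix of $G$ has operator norm at most $\Delta$, so
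\[
|Q(t)-\mu^2Q(s)|\le\tfrac\Delta2\norm{t-\mu s}\,\norm{t+\mu s}\le\Delta\lambda\sqrt D\,r .
\]
For every $r$ we have $\tau\Delta\lambda\sqrt D\,r-\lambda^2r^2/200\le50\Delta^2\tau^2D$. Substituting in \eqref{eq:sphere} gives
\begin{equation}\label{eq:sound}
\ln f_P(x)\le v_0+\tau\mu^2Q(s)+54\Delta^2\tau^2D .
\end{equation}
Take $v=v_0+\tau\mu^2Q_0-4\Delta^2\tau^2D$. By \eqref{eq:gap}, \eqref{eq:complete} and \eqref{eq:sound}, the gap is
\[
2\gamma\tau\mu^2D-58\Delta^2\tau^2D\ \ge\ \gamma\tau\mu^2D\ =\ \Omega(\lambda^4D)\ =\ \Omega(A^4/D^3).\qedhere
\]
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $j=2$ in part 1 and $j=4$ in part 2, and assume without loss of generality that $\eta<1$. Lemmas~\ref{lem:laplace} and~\ref{lem:sphere} give gap at least $c_0A^j/D^{j-1}$ for a constant $c_0>0$. Choose
\[
A=B\cdot D^{(j-1)/(j-\beta)}
\]
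for a constant $B$ to be fixed. The exponent lies strictly between $0$ and $1$, so $\ln D\le A\le D$ for all large $D$; graphs of bounded size are solved directly. The gap is at least $c_0B^{j-\beta}A^\beta$.

The multiset has at most $e^{C_1A}$ points, where $C_1\ge1$ does not depend on $B$. Repeating every point equally often does not change $f_P$, so we can arrange that $C_1A\le\ln n\le2C_1A$. Then $\eps=C(\ln n)^\beta=\Theta(A^\beta)$, with constants independent of $B$. Fix $B$ so large that the gap is at least $2\eps$. An $\eps$-mode now decides the formula. The dimension is $D=(\log n)^{O(1)}$.

With these choices
\[
(\ln^jn/\eps)^{1/(j-1)}=O\big(A^{(j-\beta)/(j-1)}\big)=O(D).
\]
An algorithm with the running time in the theorem would therefore decide the formula in time $\exp(O(D^{1-\eta}+A))$. Since $D\le N(\log N)^{O(1)}$, this is $2^{O(N^{1-\eta'})}$ for some $\eta'>0$, contradicting SH.

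For NP-hardness take $A=1$. The reduction then runs in polynomial time and has gap $\Omega(D^{-3})$. Repeating the points polynomially often makes $n^{-c}$ smaller than half the gap.
\end{proof}

\section{KDE mode finding for the Epanechnikov kernel}\label{sec:epa}

In this section $K(x,y)=\max(0,1-\norm{x-y}^2)$ and $X=\R^D$. Here a direct reduction of polynomial size works. We place all data on the unit sphere, so that points near the origin lie close to the boundary of the support of every kernel.

Let $\varphi(\xi)=\max(0,2|\xi|-1)$. For $x\ne0$ put $z=x/\norm x^2$. For a unit vector $p$ we have $1-\norm{x-p}^2=(2\ip zp-1)/\norm z^2$, and hence
\begin{equation}\label{eq:invert}
K(x,p)+K(x,-p)=\frac{\varphi(\ip zp)}{\norm z^2}.
\end{equation}
Let $\tau=1/(20\Delta)$, and define
\begin{align*}
C(z)&=\sum_{uv\in E,\ u<v}\varphi\Big(\frac{3z_u-4z_v}5\Big),\\
H(z)&=\frac1D\sum_{u\ne v}\Big[\varphi\Big(\frac{3z_u+4z_v}5\Big)+\varphi\Big(\frac{3z_u-4z_v}5\Big)\Big]+\tau C(z),
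\end{align*}
where the last sum is over ordered pairs. That sum rewards vectors of large support, and $C$ rewards large cuts. Put $h=\frac9{5D}\big(D-1+\tau\,\mc(G)\big)$.

\begin{lemma}\label{lem:ternary}
Every $s\in\{0,\pm1\}^D$ satisfies $H(s)\le h\norm s^2$. Equality holds for the sign vector of a maximum cut.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial, so let $s$ have $j\ge1$ nonzero entries. An ordered pair inside the support contributes $\frac95$ to the sum over pairs. A pair with exactly one member in the support contributes $\frac25+\frac65$ over its two orders. So
\[
\frac{H(s)}j=\frac{9(D-1)}{5D}-\frac15\Big(1-\frac jD\Big)+\tau\frac{C(s)}j .
\]
Replace the zeros of $s$ by signs to get $s'$. Each edge contributes at most $\frac95$ to $C(s)$, so $C(s)\le2\Delta j$ and $C(s)\le C(s')+2\Delta(D-j)$. Therefore
\[
\frac{C(s)}j=\frac{C(s)}D+\frac{C(s)}j\Big(1-\frac jD\Big)\le\frac{C(s')}D+4\Delta\Big(1-\frac jD\Big).
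\]
Finally, $4\Delta\tau=\frac15$, and $C(s')$ is $\frac95$ times the size of the cut $s'$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epa}]
Let $\kappa=1/\lceil507/(\tau\gamma)\rceil$, and let $e_1,\dots,e_D$ be the standard basis. The multiset $P$ contains the following unit vectors, together with their negatives:
\begin{itemize}
\item $20\Delta D/\kappa$ copies of each $e_u$;
\item $20\Delta$ copies of each of $(3e_u\pm4e_v)/5$, for every ordered pair $u\ne v$;
\item $D$ copies of $(3e_u-4e_v)/5$, for every edge $uv$ with $u<v$.
\end{itemize}
So $n=O(D^2)$ and $f_P(0)=0$. For $x\ne0$, \eqref{eq:invert} shows that $f_P(x)=\frac{20\Delta D}{\kappa n}F(z)$, where
\[
F(z)=\frac{\sum_u\varphi(z_u)+\kappa H(z)}{\norm z^2}.
\]
The sign vector of a maximum cut gives $F=1+\kappa h$.

For an upper bound, let $z\neq0$, let $s\in\{0,\pm1\}^D$ be closest to $z$, and put $\zeta=\norm{z-s}/\norm z\le1$. For each coordinate, $z_u^2-\varphi(z_u)=(z_u-s_u)^2$. Hence
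\[
F(z)=1-\zeta^2+\kappa H(z)/\norm z^2 .
\]
Write $H(z)=\sum_iw_i\varphi(\ip z{p_i})$, listing the terms in its definition. For every $z'\in\R^D$,
\[
\sum_iw_i\ip{z'}{p_i}^2\le(2+\tau\Delta)\norm{z'}^2\le3\norm{z'}^2 .
\]
Since $\varphi(\xi)\le\xi^2$, this gives $h\le3$. The function $\varphi$ is $2$-Lipschitz and vanishes on $[-\frac12,\frac12]$, so $|\varphi(\xi)-\varphi(\xi')|\le4|\xi-\xi'|(|\xi|+|\xi'|)$. By Cauchy--Schwarz and $\norm s\le(1+\zeta)\norm z$,
\[
|H(z)-H(s)|\le12\norm{z-s}\,(\norm z+\norm s)\le36\zeta\norm z^2 .
\]
Lemma~\ref{lem:ternary} gives $H(s)\le h(1+\zeta)^2\norm z^2\le(h+9\zeta)\norm z^2$. Altogether
\[
F(z)\le1+\kappa h+45\kappa\zeta-\zeta^2\le1+\kappa h+507\kappa^2\le1+\kappa h+\kappa\tau\gamma .
\]

Let $h_0=\frac9{5D}(D-1+\tau k_0)$. If the formula is satisfiable, then $\max F\ge1+\kappa h_0$. Otherwise $h\le h_0-\frac95\tau\gamma$, so $\max F\le1+\kappa h_0-\frac45\kappa\tau\gamma$. In both cases $1\le\max F\le2$, so the two cases are separated by a constant factor greater than $1$.
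\end{proof}

\appendix

\section{Technical Proofs}\label{app:proofs}

\begin{lemma}[restated Lemma~\ref{lem:log}]
For $K_\alpha$ on $\R^d$ with $1<\alpha\le2$, we have $R_m\le\frac{51a}{\alpha-1}(1+\ln m)$. Also $\E_{\mathrm{ideal}}L(x_t)\le9a$ for every $t$.
\end{lemma}

\begin{proof}
Both the loss and the barycenter decompose over the coordinates, so we work in a single coordinate. Let $z_1,z_2,\dots$ be its independent samples. Let $\Lambda(x)=\E|x-z_1|^\alpha$ have minimum $\Lambda^*$, attained at $x^\circ$. By Observation~\ref{obs:em} the mode minimizes $L$, so the numbers $\Lambda^*$ sum over the coordinates to $L(x^*)\le a$.

Let $S_t(x)=\sum_{i\le t}|x-z_i|^\alpha$, with minimizer $x_t$ and minimum $M_t$. Then $M_1=0$ and $\E M_t\le t\Lambda^*$. Put
\[
u=|x_t-z_{t+1}|,\qquad r=(2M_t/t)^{1/\alpha},\qquad y=|x_{t+1}-x_t|,\qquad J_t=u^\alpha+M_t-M_{t+1}.
\]
Since $\E u^\alpha=\E\Lambda(x_t)$, telescoping gives
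\begin{equation}\label{eq:telescope}
\sum_{t=1}^m\big(\E\Lambda(x_t)-\Lambda^*\big)\le\Lambda^*+\sum_{t=1}^m\E J_t .
\end{equation}

We first bound $J_t$ for a fixed sample. The point $x_{t+1}$ lies between $x_t$ and $z_{t+1}$, so $y\le u$. If $u=0$ then $J_t=0$, so assume $u>0$. Write
\[
J_t=\big(u^\alpha-|x_{t+1}-z_{t+1}|^\alpha\big)-\big(S_t(x_{t+1})-S_t(x_t)\big).
\]
By convexity the first bracket is at most $\alpha u^{\alpha-1}y$. By Markov's inequality at least $t/2$ of the points $z_1,\dots,z_t$ lie within distance $r$ of $x_t$. As $\alpha\le2$, this gives $S_t''\ge\frac t2\alpha(\alpha-1)(r+u)^{\alpha-2}$ almost everywhere between $x_t$ and $x_{t+1}$. The derivative $S_t'$ is absolutely continuous and vanishes at $x_t$. Therefore
\[
J_t\le\alpha u^{\alpha-1}y-\frac t4\alpha(\alpha-1)(r+u)^{\alpha-2}y^2
\le\frac{\alpha\,u^{2\alpha-2}(r+u)^{2-\alpha}}{(\alpha-1)t}
\le\frac{2(r+u)^\alpha}{(\alpha-1)t},
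\]
where the middle step maximizes over $y$.

Next we take expectations. Write $\norm Z_{L^\alpha}=(\E|Z|^\alpha)^{1/\alpha}$ and $\omega=(\Lambda^*)^{1/\alpha}$. Then $\norm r_{L^\alpha}\le2\omega$. Minkowski's inequality on the sample gives
\[
|x_t-x^\circ|\le(M_t/t)^{1/\alpha}+(S_t(x^\circ)/t)^{1/\alpha}\le2(S_t(x^\circ)/t)^{1/\alpha}.
\]
So $\norm{x_t-x^\circ}_{L^\alpha}\le2\omega$ and $\norm u_{L^\alpha}\le3\omega$. It follows that $\E\Lambda(x_t)\le9\Lambda^*$ and $\E(r+u)^\alpha\le25\Lambda^*$. The right side of \eqref{eq:telescope} is thus at most $\Lambda^*\big(1+\frac{50}{\alpha-1}(1+\ln m)\big)$. Summing over the coordinates proves both claims.
\end{proof}

\begin{lemma}[restated Lemma~\ref{lem:matching}]
If $|w_e|\le\tau\le\frac1{8\Delta}$ for every edge, then $W=\sum_M\prod_{e\in M}w_e$ is positive and $|\ln W-\sum_ew_e|\le6\Delta\tau\sum_e|w_e|$.
\end{lemma}

\begin{proof}
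Let $W_U$ be the same sum for the subgraph induced by a vertex set $U$, and put $\omega=\Delta\tau\le\frac18$. We show by induction on $|U|$ that $W_U>0$ and $|W_U/W_{U-u}-1|\le2\omega$ for every $u\in U$. The induction starts from $W_\emptyset=1$.

Splitting the matchings according to the edge that covers $u$ gives
\[
\frac{W_U}{W_{U-u}}=1+x,\qquad x=\sum_vw_{uv}r_v,\qquad r_v=\frac{W_{U-u-v}}{W_{U-u}},
\]
where $v$ ranges over the neighbors of $u$ in $U$. By induction $0<r_v\le\frac43$ and $|r_v-1|\le\frac{2\omega}{1-2\omega}\le3\omega$. Hence $|x|\le\frac43\sum_v|w_{uv}|\le2\omega\le\frac14$, which completes the induction.

These bounds also give $|\ln(1+x)-x|\le x^2\le3\omega\sum_v|w_{uv}|$. Therefore
\[
\Big|\ln\frac{W_U}{W_{U-u}}-\sum_vw_{uv}\Big|\le6\omega\sum_v|w_{uv}| .
\]
Delete the vertices one at a time and add these inequalities. Every edge appears exactly once.
\end{proof}

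\begin{lemma}[restated Lemma~\ref{lem:cosh}]
Let $0<\lambda\le1$ and $\mu=\tanh\lambda$. For every $\theta\ge0$,
\[
g(\theta):=\ln\cosh\lambda+\frac\mu{2\lambda}(\theta^2-\lambda^2)-\ln\cosh\theta\ \ge\ \frac{\lambda^2}{200}(\tanh\theta-\mu)^2 .
\]
\end{lemma}

\begin{proof}
Let $\psi(\theta)=\tanh(\theta)/\theta$. Then $g(\lambda)=0$ and $g'(\theta)=\theta\,(\psi(\lambda)-\psi(\theta))$. Since $\sinh\theta\cosh\theta\ge\theta+\frac23\theta^3$,
\[
-\psi'(\theta)=\frac{\sinh\theta\cosh\theta-\theta}{\theta^2\cosh^2\theta}\ge\frac{2\theta}{3\cosh^2\theta}.
\]
The right side is positive for $\theta>0$, and it is at least $\theta/22$ for $\theta\le2$. So on $[0,2]$ the difference $\psi(\lambda)-\psi(\theta)$ has the sign of $\theta-\lambda$ and absolute value at least $|\theta^2-\lambda^2|/44$. Integrating from $\lambda$ to $\theta$ gives
\[
g(\theta)\ge\frac{(\theta^2-\lambda^2)^2}{176}\ge\frac{\lambda^2(\theta-\lambda)^2}{176}\ge\frac{\lambda^2(\tanh\theta-\mu)^2}{176}\qquad(0\le\theta\le2).
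\]
For $\theta\ge2$ the function $g$ is increasing, so $g(\theta)\ge g(2)\ge\frac9{176}$. The claimed lower bound is at most $\frac1{200}$, so it holds there too.
\end{proof}

\end{document}
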